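\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short construction of real-analytic diffeomorphisms with homogeneous
spectrum and disjointness of convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

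\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Banerjee and Kunde: every
torus $\T^d$, $d\ge2$, carries a volume-preserving real-analytic diffeomorphism
$T$ such that $T$ has a good approximation of type $(h,h+1)$, the convolution
powers of its maximal spectral type are mutually singular, and $T\times T$ has
homogeneous spectrum of multiplicity two. The construction uses Baire's theorem
and one shear, whose profile is a trigonometric polynomial close to a tent
function.
\end{abstract}

\section{Introduction}

Let $T$ be an ergodic automorphism of a Lebesgue probability space, and let
$\sigma$ be the maximal spectral type of its Koopman operator on the functions
of mean zero. Two classical questions, going back to Kolmogorov and to Rokhlin
respectively, concern this operator.

\begin{que}
Must $\sigma$ dominate $\sigma*\sigma$?
\end{que}

\begin{que}
Can the spectrum be homogeneous of finite multiplicity greater than one?
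\end{que}

Generic automorphisms settle both. For generic $T$, Stepin \cite{St} showed that
the convolution powers of $\sigma$ are mutually singular, and Ageev \cite{Ag}
and Ryzhikov \cite{Ry} showed that $T\times T$ has homogeneous spectrum of
multiplicity $2$. Both properties come from weak limits of powers of $T$, and
periodic approximations of type $(h,h+1)$ are a source of such limits. These
results say nothing about regularity, which leads to a third question (compare
\cite[Problem 7.11]{FK}).

\begin{que}
Can a smooth, or even real-analytic, diffeomorphism have these properties?
\end{que}

Kunde \cite{Ku} gave $C^\infty$ examples, and Banerjee and Kunde
\cite[Theorem 1.1]{BK1} gave examples in $\Diff^\omega_\rho(\T^d,\mu)$ for all
$d\ge2$ and $0<\rho<\infty$. We give a new proof of the latter theorem, in the
following slightly stronger form. Here $\mathcal A_\rho$ is the closure of the
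set of conjugates of translations by entire volume-preserving diffeomorphisms.
It is a nonempty complete metric space; see Section \ref{sec:top}.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<\rho\le\infty$. There is a dense $G_\delta$ subset of
$\mathcal A_\rho\subset\Diff^\omega_\rho(\T^d,\mu)$ each element $T$ of which
has the following properties.
\begin{enumerate}
\item $T$ admits a good approximation of type $(h,h+1)$.
\item The convolution powers $\sigma^{*m}$, $m\ge1$, of the maximal spectral
type of $T$ are pairwise mutually singular.
\item $T\times T$ has homogeneous spectrum of multiplicity $2$.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is that of \cite{BK1}. It follows the
Approximation by Conjugation method of Anosov and Katok \cite{AK}. A permutation
of small boxes is designed, written as a block-slide map by means of
\cite[Theorem E]{BK2}, and approximated analytically outside an exceptional set.
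Further maps are needed when $d\ge3$. Two families of towers are then built, and
for each the errors from all later stages are estimated.

We also conjugate translations, but we let their direction vary. The towers can
then be made of straight cells that are small from the start, so no boxes have
to be rearranged. One shear suffices in every dimension. Its profile is
continuous, so the Weierstrass theorem is the only approximation result needed.
The same computation yields both families of towers, and Baire's theorem
replaces the estimates on later stages.

Several ingredients are borrowed. The category version of the Anosov--Katok
method is due to Fathi and Herman \cite{FH}. Kocsard and Koropecki \cite{KK}
used it in a real-analytic closure of conjugates of translations of $\T^2$.
Entire shears serve as conjugacies in \cite{Sa,FS,KK}. Replacing a step
coboundary by an analytic one through uniform approximation of its transfer
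function is a device from the theory of cocycles over rotations; see Voln\'y
\cite{V} and, for related earlier work, \cite{KLR}. The spectral lemmas of
Section \ref{sec:spec} are versions of known results \cite{KS,St,Ag,Ry}, and we
prove them for completeness. The new part is the construction of the towers in
Sections \ref{sec:constr} and \ref{sec:proof}.

\subsection*{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:per} introduce the spaces, the
coordinates and the periodic processes that we use. Section \ref{sec:spec}
derives spectral information from such processes, and Section \ref{sec:crit}
collects it into a criterion. In Section \ref{sec:constr} we write down two
towers for a piecewise translation. In Section \ref{sec:proof} we transfer them
to an analytic map and finish the proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$. The torus $\T^d=\R^d/\Z^d$ carries the Lebesgue measure
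$\mu$ and the distance induced by the maximum norm. For $\gamma\in\R^d$ we write
$R_\gamma(x)=x+\gamma$.

\subsection{The real-analytic topology}\label{sec:top}

For $0<\rho<\infty$ let
$\Omega_\rho=\{z\in\mathbb C^d:\max_i|\operatorname{Im}z_i|<\rho\}$. As in
\cite{BK1}, a $\mu$-preserving diffeomorphism $T$ belongs to
$\Diff^\omega_\rho(\T^d,\mu)$ if $T$ and $T^{-1}$ have lifts $\mathrm{id}+f$ and
$\mathrm{id}+\tilde f$, where $f$ and $\tilde f$ are $\Z^d$-periodic and extend
to bounded holomorphic maps on $\Omega_\rho$. The metric $d_\rho$ is the uniform
distance on $\Omega_\rho$ between the pairs $(f,\tilde f)$, taken modulo integer
constants. It is complete, since holomorphy, invariance of $\mu$ and the
relation of being mutually inverse all pass to uniform limits.

The space
$\Diff^\omega_\infty(\T^d,\mu)=\bigcap_{n\ge1}\Diff^\omega_n(\T^d,\mu)$ is then
complete for $d_\infty=\sum_n2^{-n}\min(1,d_n)$. It consists of those $T$ for
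which $f$ and $\tilde f$ are entire, so it is a group. For $0<\rho\le\infty$ we
put
\[
\mathcal A_\rho=\overline{\bigl\{HR_\gamma H^{-1}:
H\in\Diff^\omega_\infty(\T^d,\mu),\ \gamma\in\R^d\bigr\}}^{\,d_\rho}.
\]

\begin{lemma}\label{lem:cont}
For fixed $H\in\Diff^\omega_\infty(\T^d,\mu)$, the map
$\gamma\mapsto HR_\gamma H^{-1}$ from $\R^d$ to $\mathcal A_\rho$ is continuous.
\end{lemma}

\begin{proof}
Let $\hat H$ be an entire lift of $H$. The expression
$\hat H(\hat H^{-1}(z)\pm\gamma)-z$ is continuous in
$(z,\gamma)\in\mathbb C^d\times\R^d$ and $\Z^d$-periodic in $z$. The claim
follows because each $\overline{\Omega_n}/\Z^d$ is compact.
\end{proof}

\subsection{Coordinates on the torus and shears}\label{sec:coord}

Fix an integer $N\ge1$ and put $v=(1,N,\dots,N^{d-1})$.

\begin{lemma}\label{lem:coord}
The map $[0,1)^{d-1}\times\T\to\T^d$, $(u,t)\mapsto\frac1N(u,0)+tv$, is a
measure-preserving bijection. In particular, every point of $\T^d$ lies within
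$1/N$ of the circle $\{tv:t\in\T\}$.
\end{lemma}

\begin{proof}
A point $y\in\T^d$ has the form $tv$ if and only if $Ny_i=y_{i+1}$ for all
$i<d$, and then $t=y_1$. For $y=x-\frac1N(u,0)$ these equations read
\[
u_i\equiv Nx_i-x_{i+1}+u_{i+1}/N\pmod 1\qquad(1\le i<d),
\]
where $u_d=0$. Given $x$, they determine $u_{d-1},\dots,u_1\in[0,1)$ one after
another. So the map is bijective. Its Jacobian is $N^{-(d-1)}N^{d-1}=1$.
\end{proof}

We write $s=u_{d-1}$, so that $s\equiv Nx_{d-1}-x_d\pmod1$. In formulas we
display only $(s,t)$; the other coordinates are unrestricted in sets and
unchanged by maps. For example, if $e_{d-1}$ is the $(d-1)$-th standard basis
vector and $\gamma=\frac\alpha Ne_{d-1}+\beta v$, then
\begin{equation}\label{eq:R}
R_\gamma(s,t)=(s+\alpha,t+\beta)\qquad\text{whenever }s+\alpha\in[0,1).
\end{equation}

A continuous $1$-periodic function $\varphi:\R\to\R$ defines the \emph{shear}
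\[
S_\varphi(x)=x+\varphi(Nx_{d-1}-x_d)\,v,\qquad\text{that is,}\qquad
S_\varphi(s,t)=(s,t+\varphi(s)).
\]
It is a $\mu$-preserving homeomorphism that moves points by at most
$N^{d-1}\sup|\varphi|$. We have $S_\varphi S_\psi=S_{\varphi+\psi}$. Taking
$\psi$ constant, we see that shears commute with $R_{\theta v}$ for every
$\theta\in\R$. If $\psi$ is a real trigonometric polynomial, then
$S_\psi\in\Diff^\omega_\infty(\T^d,\mu)$.

\section{Periodic approximation}\label{sec:per}

A \emph{tower} of height $h$ is a cyclically ordered family of $h$ disjoint sets
of equal measure, called its \emph{levels}. We use towers of the following kind.

\begin{definition}
Let $0<r\le1$ and $\e>0$, and put $r_0=r$, $r_1=1-r$. An
\emph{$(r,\e)$-process} for a $\mu$-preserving homeomorphism $T$ of $\T^d$
consists of an integer $h\ge1$ and a partition of $\T^d$ into Borel sets
$c_{j,i}$, where $j\in\{0,1\}$ and $i\in\Z/(h+j)\Z$, such that
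\begin{equation}\label{eq:process}
\mu(c_{j,i})=\frac{r_j}{h+j},\qquad \diam c_{j,i}<\e,\qquad
\sum_{j,i}\mu(Tc_{j,i}\,\triangle\,c_{j,i+1})<\frac\e h.
\end{equation}
We denote by $\mathcal U(r,\e)$ the set of $T\in\mathcal A_\rho$ that have an
$(r,\e)$-process, and we put $\mathcal U(r)=\bigcap_{n\ge1}\mathcal U(r,1/n)$.
\end{definition}

The \emph{error set} of a process is
$E=\bigcup_{j,i}(c_{j,i}\setminus T^{-1}c_{j,i+1})$. Since the levels of a tower
have equal measure, the sum in \eqref{eq:process} equals $2\mu(E)$.

\begin{remark}\label{rem:type}
As $\e\to0$, the first two conditions force $h\to\infty$. They also make the
partitions converge to the decomposition into points: if a compact set $C$ lies
in an open set $O$, then for small $\e$ the union of the levels meeting $C$ lies
between $C$ and $O$.

So every $T\in\mathcal U(\frac12)$ is approximated with speed $o(1/h)$ by an
exhaustive sequence of periodic processes, each made of two towers of measure
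$\frac12$ and of heights $h$ and $h+1$. This is a \emph{good approximation of
type $(h,h+1)$} as defined in \cite{K} and \cite[Section 3]{BK1}, each tower
forming its own equivalence class. For $T\in\mathcal U(1)$ the second tower is
null, and we get a \emph{good cyclic approximation}.
\end{remark}

\begin{lemma}\label{lem:open}
The set $\mathcal U(r,\e)$ is open in $\mathcal A_\rho$.
\end{lemma}

\begin{proof}
Keep $h$ and the partition fixed. Only the last inequality of
\eqref{eq:process} involves $T$. For Borel sets $A,B$, the quantity
$\mu(TA\triangle B)=\|\one_A-\one_B\circ T\|_{L^1}$ is continuous under uniform
convergence of $\mu$-preserving homeomorphisms $T$, as one sees by approximating
$\one_B$ in $L^1$ by continuous functions.
\end{proof}

\section{Spectral theory}\label{sec:spec}

Let $Uf=f\circ T$ on $L^2=L^2(\T^d,\mu)$, and let $Z(f)$ be the closed linear
span of $\{U^nf:n\in\Z\}$. By the spectral theorem, $U$ acts on $Z(f)$ as
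multiplication by $z$ acts on $L^2(\nu)$, for some finite measure $\nu$ on the
unit circle. The functions that are nonzero $\nu$-almost everywhere are cyclic
in this model, so the cyclic vectors of $Z(f)$ are dense in $Z(f)$. As usual,
the maximal spectral type and the multiplicities of a transformation refer to
the space $L^2_0$ of functions of mean zero.

\subsection{Simple spectrum and weak limits}

The first lemma is due to Katok and Stepin \cite{KS}.

\begin{lemma}\label{lem:simple}
If $T\in\mathcal U(1)$, then $U$ has a cyclic vector in $L^2$. Hence $T$ is
ergodic and has simple spectrum.
\end{lemma}

\begin{proof}
Take a $(1,1/n)$-process and put $B=\bigcap_{i=0}^{h-1}T^{-i}c_{0,i}$. The set
$c_{0,0}\setminus B$ is covered by the sets $T^{-i}(c_{0,i}\cap E)$,
$0\le i<h$, so its measure is at most $\mu(E)<1/(nh)$. Thus the sets
$T^iB\subset c_{0,i}$, $0\le i<h$, are disjoint, have diameter less than $1/n$,
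and have total measure greater than $1-1/n$. Their indicators lie in
$Z_n=Z(\one_B)$. Therefore $\dist(g,Z_n)\to0$ for every continuous $g$, and
hence for every $g\in L^2$.

For $g\in L^2$ and $m\ge1$, the set $\{f\in L^2:\dist(g,Z(f))<1/m\}$ is open.
It is dense, because it contains the cyclic vectors of $Z_n$ for all large $n$.
Intersecting these sets over all $m$ and a countable dense set of $g$ gives a
cyclic vector, by Baire's theorem. In particular the eigenvalue $1$ is simple,
so $T$ is ergodic.
\end{proof}

The second lemma is the usual consequence of an approximation of type $(h,h+1)$;
compare \cite[Section 2]{Ry}.

\begin{lemma}\label{lem:limit}
If $T\in\mathcal U(\frac12)$ is ergodic, there are integers $h_n$ such that
\begin{equation}\label{eq:limit}
U^{kh_n}\longrightarrow\tfrac12(I+U^{-k})
\quad\text{weakly as $n\to\infty$, for every }k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
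Take a $(\frac12,\frac1n)$-process, with heights $h_n$, $h_n+1$ and error set
$E_n$. Let $\chi_n$ be the indicator of the union of the levels of the first
tower. Then $U\chi_n=\chi_n$ outside $E_n$, so every weak limit point of
$(\chi_n)$ is invariant. By ergodicity, $\chi_n\to\frac12$ weakly.

Fix $k$. For $x$ outside a set of measure at most $k(h_n+1)\mu(E_n)\le k/n$, the
points $T^mx$ with $0\le m<k(h_n+1)$ avoid $E_n$. If such an $x$ lies in
$c_{j,i}$, then so does $T^{k(h_n+j)}x$, which is therefore within $1/n$ of $x$.
For continuous $f$, uniform continuity of $f$ and of $f\circ T^{-k}$ gives
\[
\bigl\|U^{kh_n}f-\chi_nf-(1-\chi_n)U^{-k}f\bigr\|_{L^2}\longrightarrow0.
\]
Since $\chi_n\to\frac12$ weakly and continuous functions are dense,
\eqref{eq:limit} follows.
\end{proof}

In the rest of this section, \emph{$T$ is ergodic, has simple spectrum and
satisfies \eqref{eq:limit}}. We identify $U$ on $L^2_0$ with multiplication by
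$z$ on $L^2(\sigma)$, where $\sigma$ is a probability measure of the maximal
spectral type. For all $k,m\ge1$ and $g\in L^1(\sigma^{\otimes m})$,
\begin{equation}\label{eq:tensor}
\lim_{n\to\infty}\int(z_1\cdots z_m)^{kh_n}\,g\,d\sigma^{\otimes m}
=2^{-m}\int\prod_{i=1}^m(1+z_i^{-k})\,g\,d\sigma^{\otimes m}.
\end{equation}
Indeed, \eqref{eq:limit} gives this for products $g_1(z_1)\cdots g_m(z_m)$ of
bounded functions, and these span a dense subspace.

The measure $\sigma$ has no atoms. At an atom $\lambda$, \eqref{eq:tensor} would
give $\lambda^{h_n}\to\frac12(1+\lambda^{-1})$. Comparing moduli yields
$\lambda=1$, which ergodicity excludes.

\subsection{Disjointness of convolutions}

The next proof is a form of Stepin's $\kappa$-weak mixing argument \cite{St}.

\begin{lemma}\label{lem:conv}
The measures $\sigma^{*m}$, $m\ge1$, are pairwise mutually singular.
\end{lemma}

\begin{proof}
Let $\nu\ll\sigma^{*m}$ be a probability measure. Apply \eqref{eq:tensor} with
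$g=\frac{d\nu}{d\sigma^{*m}}(z_1\cdots z_m)$, and expand the product on the
right as $\sum_{J\subset\{1,\dots,m\}}z_J^{-k}$, where $z_J=\prod_{i\in J}z_i$.
If $J\ne\emptyset$, then $z_J\ne1$ almost everywhere, because $\sigma$ has no
atoms. So the Ces\`aro means of $z_J^{-k}$ over $k$ tend to $0$ almost
everywhere. By dominated convergence,
\[
\lim_{L\to\infty}\frac1L\sum_{k=1}^L\ \lim_{n\to\infty}\int z^{kh_n}\,d\nu
=2^{-m}.
\]
The left side depends only on $\nu$. Hence no probability measure is absolutely
continuous with respect to two different convolution powers.
\end{proof}

\subsection{Spectral multiplicities}

The last lemma is due to Ageev \cite{Ag} and Ryzhikov \cite[Theorem 2.1]{Ry}.

\begin{lemma}\label{lem:mult}
$T\times T$ has homogeneous spectrum of multiplicity $2$.
\end{lemma}

\begin{proof}
On $L^2_0\otimes L^2_0=L^2(\sigma\otimes\sigma)$, the operator $U\otimes U$ is
multiplication by $zw$. The subspace $W=\{g(zw):g\in L^2(\sigma*\sigma)\}$ is
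closed, hence weakly closed. It contains $1$ and $zw$, and by \eqref{eq:tensor}
it contains the weak limit $\frac14(1+z)(1+w)$ of $(zw)^{-h_n}$. So $z+w$ agrees
almost everywhere with a function of $zw$. Every symmetric Laurent polynomial in
$z,w$ is a polynomial in $z+w$ and $(zw)^{\pm1}$. Therefore $W$ is the space of
all symmetric functions in $L^2(\sigma\otimes\sigma)$.

The diagonal is a null set, since $\sigma$ has no atoms. Multiplication by
$\operatorname{sign}(\arg z-\arg w)$ is thus a unitary operator. It commutes
with $U\otimes U$ and maps $W$ onto the space $W^\perp$ of antisymmetric
functions. Consequently
\[
L^2_0(\mu\otimes\mu)=(L^2_0\otimes1)\oplus(1\otimes L^2_0)\oplus W\oplus W^\perp
\]
is the sum of two copies of $L^2(\sigma)\oplus L^2(\sigma*\sigma)$, with
$U\otimes U$ acting as multiplication by the variable. By Lemma \ref{lem:conv},
each copy is isomorphic to $L^2(\sigma+\sigma*\sigma)$.
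\end{proof}

\section{Criterion for the proof of Theorem \ref{main}}\label{sec:crit}

\subsection{Statement of the criterion}

\begin{proposition}\label{prop:crit}
Every $T\in\mathcal U(1)\cap\mathcal U(\frac12)$ has the three properties listed
in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The first property is Remark \ref{rem:type}. By Lemmas \ref{lem:simple} and
\ref{lem:limit}, $T$ is ergodic, has simple spectrum and satisfies
\eqref{eq:limit}. Lemmas \ref{lem:conv} and \ref{lem:mult} give the other two.
\end{proof}

\begin{remark}
In \cite{BK1} the two towers are also made \emph{linked}, as a means of
obtaining a weak limit like \eqref{eq:limit}. Linking is not part of the theorem
stated there, and we neither claim nor use it. In Lemma \ref{lem:limit},
ergodicity takes its place.
\end{remark}

\subsection{Sketch of the construction}

It remains to show that each $\mathcal U(r,\e)$ is dense. In the coordinates
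$(s,t)$, we would get the two towers by rotating $t$ by $\frac ah$ where $s<r$
and by $\frac a{h+1}$ where $s\ge r$. To produce these two speeds from one
translation, we add a drift $\alpha$ in $s$ and conjugate by a shear
$S_\varphi$. This changes the speed by $\varphi(s+\alpha)-\varphi(s)$, so we
take for $\varphi$ a tent with its peak at $r$.

If the slopes of the tent differ by $K$, the required drift is less than
$1/(Kh)$. The only error is the mass that drifts from one tower to the other, so
$K=4/\e$ is enough. The essential point is that the tent does not depend on $h$.
We can therefore replace it by a trigonometric polynomial first, and let
$h\to\infty$ afterwards.

\section{Explicit construction of the towers}\label{sec:constr}

Fix $0<r\le1$ and $\e>0$, and put $K=4/\e$. Let $\varphi$ be the continuous
$1$-periodic function with
\begin{equation}\label{eq:tent}
\varphi(s)=K\min\{(1-r)s,\ r(1-s)\}\qquad(0\le s\le1).
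\end{equation}
Its slope is $K(1-r)$ on $I_0=[0,r)$ and $-Kr$ on $I_1=[r,1)$. If $r=1$, then
$\varphi=0$ and $I_1$ is empty.

Take any $N\ge1$, and integers $1\le a\le h$ with $a$ coprime to $h(h+1)$. Put
\begin{equation}\label{eq:gamma}
\alpha=\frac1K\Bigl(\frac ah-\frac a{h+1}\Bigr),\qquad
\beta=r\,\frac ah+(1-r)\,\frac a{h+1},\qquad
\gamma=\frac\alpha N\,e_{d-1}+\beta v.
\end{equation}
In the coordinates of Section \ref{sec:coord}, define
\[
Q=S_\varphi R_\gamma S_\varphi^{-1},\qquad
\tilde c_{j,i}=\Bigl\{s\in I_j,\ \
t\in\Bigl[\frac{ia}{h+j},\frac{ia+1}{h+j}\Bigr)\bmod1\Bigr\},
\]
where $j\in\{0,1\}$ and $i\in\Z/(h+j)\Z$.

\begin{lemma}\label{lem:towers}
The sets $\tilde c_{j,i}$ partition $\T^d$, and
\[
\mu(\tilde c_{j,i})=\frac{r_j}{h+j},\qquad
\diam\tilde c_{j,i}\le\frac1N+\frac{N^{d-1}}h,\qquad
\sum_{j,i}\mu(Q\tilde c_{j,i}\,\triangle\,\tilde c_{j,i+1})<\frac\e h.
\]
\end{lemma}

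\begin{proof}
The sets form a partition because $a$ is invertible modulo $h+j$. Their measures
and diameters are read off from Lemma \ref{lem:coord}. By \eqref{eq:gamma},
\[
\beta+K(1-r)\alpha=\frac ah,\qquad \beta-Kr\alpha=\frac a{h+1}.
\]
So if $s$ and $s+\alpha$ lie in the same interval $I_j$, then \eqref{eq:R} gives
\[
Q(s,t)=\bigl(s+\alpha,\ t+\beta+\varphi(s+\alpha)-\varphi(s)\bigr)
=\Bigl(s+\alpha,\ t+\frac a{h+j}\Bigr).
\]
Thus $Q$ sends a point of $\tilde c_{j,i}$ into $\tilde c_{j,i+1}$, unless $s$
lies within $\alpha$ of the right endpoint of $I_j$. The error set therefore has
measure at most $2\alpha$, and the sum is at most
$4\alpha=\frac{\e a}{h(h+1)}<\frac\e h$.
\end{proof}

\section{Proof of the $(h,h+1)$-property and of good cyclic approximation}
\label{sec:proof}

\begin{proposition}\label{prop:dense}
For all $0<r\le1$ and $\e>0$, the set $\mathcal U(r,\e)$ is dense in
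$\mathcal A_\rho$.
\end{proposition}

\begin{proof}
Let $\mathcal V\subset\mathcal A_\rho$ be open and nonempty. It contains a map
$HR_{\gamma_0}H^{-1}$ with $H\in\Diff^\omega_\infty(\T^d,\mu)$. Choose
$\delta>0$ such that $H$ sends sets of diameter at most $4\delta$ to sets of
diameter less than $\e$. We make three further choices, in this order.

\begin{enumerate}
\item \emph{The direction.} By Lemma \ref{lem:coord}, for every $N$ there is
$\theta\in(0,1]$ such that $\theta v$ is within $1/N$ of $\gamma_0$ modulo
$\Z^d$. By Lemma \ref{lem:cont}, we can fix $N\ge1/\delta$ and $\theta\in(0,1]$
with $HR_{\theta v}H^{-1}\in\mathcal V$.

\item \emph{The shear.} Let $\varphi$ be the tent \eqref{eq:tent}. By the
Weierstrass theorem, there is a real trigonometric polynomial $\psi$ with
$N^{d-1}\sup|\psi-\varphi|\le\delta$. Put
$G=HS_\psi\in\Diff^\omega_\infty(\T^d,\mu)$. Since $S_\psi$ commutes with
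$R_{\theta v}$,
\[
GR_{\theta v}G^{-1}=HR_{\theta v}H^{-1}\in\mathcal V.
\]

\item \emph{The height.} Let $a=3^n$, and let $h$ be the least integer with
$h\ge a/\theta$ and $h\equiv1\pmod3$. Then $a\le h$, and $a$ is coprime to
$h(h+1)$. As $n\to\infty$ we have $h\to\infty$ and $a/h\to\theta$. So in
\eqref{eq:gamma} we get $\alpha\to0$, $\beta\to\theta$ and $\gamma\to\theta v$.
By Lemma \ref{lem:cont}, applied to the fixed map $G$, we can take $n$ so large
that
\[
T=GR_\gamma G^{-1}\in\mathcal V\qquad\text{and}\qquad N^{d-1}/h\le\delta.
\]
\end{enumerate}

The $\mu$-preserving homeomorphism $F=HS_{\psi-\varphi}$ satisfies
$FS_\varphi=G$, so $T=FQF^{-1}$. By Lemma \ref{lem:towers}, the sets
$c_{j,i}=F\tilde c_{j,i}$ partition $\T^d$ and satisfy the first and third
conditions of \eqref{eq:process}. Each $\tilde c_{j,i}$ has diameter at most
$2\delta$, and $S_{\psi-\varphi}$ moves points by at most $\delta$. Hence
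$S_{\psi-\varphi}\tilde c_{j,i}$ has diameter at most $4\delta$, and
$\diam c_{j,i}<\e$. This shows that $T\in\mathcal V\cap\mathcal U(r,\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:open} and Proposition \ref{prop:dense}, the set
$\mathcal U(1)\cap\mathcal U(\frac12)$ is a countable intersection of dense open
subsets of the nonempty complete metric space $\mathcal A_\rho$. By Baire's
theorem it is a dense $G_\delta$ set. Proposition \ref{prop:crit} applies to
each of its elements.
\end{proof}

\end{document}
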